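\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Non-self-intersective paperfolding curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fold a strip of paper in half repeatedly, choosing the direction of each
fold freely, and open all creases to an angle $\theta$.
We show that the resulting curve never meets itself if $\theta>102.776^{\circ}$,
whatever the directions are. This bound is within $0.8^{\circ}$ of the best
possible one: for almost every choice of directions the curve meets itself
at $\theta=102^{\circ}$. We also show that the curve avoids itself for all
$\theta>90^{\circ}$ if and only if the directions alternate.
\end{abstract}

\section{Introduction}

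Fold a strip of paper in half again and again, each time in one of the two
possible directions, and open every crease to the angle $\theta$.
The directions are recorded by a sequence
$\varepsilon=(\varepsilon_0,\varepsilon_1,\ldots)$ of signs $\pm1$.
The \emph{paperfolding curve} $P(\varepsilon,\theta)$ is the infinite broken
line with unit edges and vertices numbered $0,1,2,\ldots$, which turns at the
vertex $2^{k}(2j+1)$ by the angle $(-1)^{j}\varepsilon_k(\pi-\theta)$, left
turns being positive. Its first $2^n$ edges form a strip folded $n$ times.
A constant sequence gives the Dragon curve.
Davis--Knuth \cite{DK} proved that $P(\varepsilon,90^{\circ})$ never crosses
itself, for any $\varepsilon$, although it touches itself at vertices;
see also Oger \cite{Oger}.

One may hope that opening the creases further pulls these contacts apart.
Mend\`es France expected this; see the account in \cite{AGG}.
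For the Dragon curve it is false: Albers \cite{Alb} found self-intersections
for $90^{\circ}<\theta<95.126^{\circ}$, and Kamiya \cite{Kam} found infinitely
many angles at which two vertices coincide.
Tabachnikov \cite{Tab} and Allouche--Mend\`es France--Skordev \cite{AFS}
asked for which angles the self-intersections disappear.
Akiyama--Kamiya--Wen \cite{AKW} proved that the Dragon curve has none for
$\theta>99.3438^{\circ}$, and Albers--Guo--Guo \cite{AGG} lowered this
bound to $98.195^{\circ}$.

These results on $\theta>90^{\circ}$ concern only the constant sequences,
while the theorem of Davis--Knuth holds for all sequences.
Two questions remain.
{\it For which sequences is the expectation of Mend\`es France correct?
How far must the creases be opened so that every paperfolding curve avoids
itself?} We know of no earlier answer to either.
We answer the first completely, and the second with an error less than
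$0.8^{\circ}$. As in \cite{AKW}, a curve is called \emph{self-intersective}
if it is not injective, so touching counts as an intersection. Put
\[
\theta_c(\varepsilon)=\sup\{\theta\le180^{\circ}:
P(\varepsilon,\theta)\text{ is self-intersective}\}.
\]

The main idea is taken from \cite{AKW}. One renormalizes the curve, covers it
by a chain of similar convex cells which winds into the point where the two
halves are joined, and uses similarity to reduce everything to the separation
of finitely many cells by lines. In \cite{AKW} the chain is generated by
one spiral similitude. For a general sequence it may bend either way at
every step, and there is no such similitude. Two observations replace it.
First, the points of the curve are affine in a suitable parameter of each
fold, so one convex cell and the extreme angles serve all sequences at once.
Second, the cells on the two sides of a crease undergo the \emph{same} later
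folds, so they cannot both reach as far as each could alone.

\begin{defn}\label{def1}
For $|\tau|\le1$, put $\alpha(\tau)=(1+i\tau)/2$ and
\[
f_1^{\tau}(z)=\alpha(\tau)z,\qquad f_2^{\tau}(z)=1-\overline{\alpha(\tau)}z .
\]
For $t=(\tau_1,\tau_2,\ldots)\in[-1,1]^{\bf N}$, write
$t'=(\tau_2,\tau_3,\ldots)$ and $t^{*}=(-\tau_1,\tau_2,\tau_3,\ldots)$.
The \emph{renormalized curves} $\gamma_t:[0,1]\to{\bf C}$ are the unique
uniformly bounded family satisfying
\[
\gamma_t(s)=f_1^{\tau_1}(\gamma_{t'}(2s)),\qquad
\gamma_t(1-s)=f_2^{\tau_1}(\gamma_{t'}(2s))\qquad(0\le s\le 1/2).
\]
Put $K(t)=\gamma_t([0,1])$. The unfolding angle of the $k$-th fold is
$\pi-2\arctan|\tau_k|$.
\end{defn}

Since $|\alpha(\tau)|\le1/\sqrt2$, these curves exist, are continuous, and
run from $0$ to $1$. If $\tau_k=0$ for $k>n$, then $\gamma_t$ is a broken
line with $2^n$ edges. Thus finite strips and their fractal limits are
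treated together. The following proposition is the key to their injectivity.

\begin{proposition}\label{key}
Let $0<\xi<\pi/4$ and $T=\tan\xi$. Suppose that, for all $t\in(-T,T)^{\bf N}$
and all complex numbers $a,b$ of modulus $1$ with $|\arg a|,|\arg b|\le2\xi$,

{\rm (i)} $-aK(t)$ and $1+bK(t^{*})$ are disjoint,

{\rm (ii)} $1+bK(t)$ and $-a(1+bK(t))$ are disjoint.

\noindent Then $\gamma_t$ is injective for all $t\in(-T,T)^{\bf N}$.
\end{proposition}

Proposition \ref{key} is proved in Section \ref{proofkey}.
The convex cell is constructed in Section \ref{cell}, and two copies with
the same folds are estimated in Section \ref{joint}.
The conditions (i) and (ii) are verified in Section \ref{proof1}.
This gives our first theorem.

\begin{theorem}\label{th1}
Let
\[
\theta_0=\arccos\frac{1-\sqrt[3]{3}}{2}\approx102.7751^{\circ}.
\]
If the unfolding angle of every fold of $t$ is greater than $\theta_0$,
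then $\gamma_t$ is a simple arc. In particular, $P(\varepsilon,\theta)$ has
no self-intersection for any $\varepsilon$ and any $\theta$ in
$\theta_0<\theta\le180^{\circ}$.
\end{theorem}

The bound is nearly the best possible, even for a typical sequence.

\begin{theorem}\label{th2}
There are a finite word $w$ and a neighborhood of $102^{\circ}$ such that
$P(\varepsilon,\theta)$ is self-intersective whenever $\varepsilon$ contains
$w$ as a block and $\theta$ is in this neighborhood. Hence
\[
102^{\circ}<\theta_c(\varepsilon)\le\theta_0
\]
for almost every $\varepsilon$ with respect to fair coin tossing.
\end{theorem}

In particular, the bounds of \cite{AKW} and \cite{AGG} fail for almost all
sequences. We do not determine the exact value of
$\sup_\varepsilon\theta_c(\varepsilon)$.
The last theorem answers the first question.

\begin{theorem}\label{th3}
$P(\varepsilon,\theta)$ has no self-intersection for all $\theta$ in
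$90^{\circ}<\theta\le180^{\circ}$ if and only if
$\varepsilon_{k+1}=-\varepsilon_k$ for all $k$.
For any other sequence, two distinct vertices coincide at one of the two angles
\[
\theta_1\approx95.8996^{\circ},\qquad \theta_2\approx93.0645^{\circ}.
\]
Here $Y=2-2\cos\theta$ is the root greater than $2$ of $Y^2(Y-2)=1$ for
$\theta=\theta_1$, and of $Y^3(Y-2)=1$ for $\theta=\theta_2$.
\end{theorem}

Thus $\theta_c$ takes no value strictly between $90^{\circ}$ and $\theta_2$.
For the Dragon curve, a coincidence of vertices at about $93.06^{\circ}$ was
already known; see \cite{AGG}. Theorems \ref{th2} and \ref{th3} are proved
in Sections \ref{constant}--\ref{proof3}. All numerical inequalities in the
paper can be checked with a pocket calculator.

\section{Preliminaries}\label{prelim}

Write $\alpha=\alpha(\tau_1)$. Since $\alpha+\overline\alpha=1$,
Definition \ref{def1} gives
\begin{equation}\label{basic}
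K(t)=\alpha K(t')\cup(1-\overline\alpha K(t')),\qquad
K(t^{*})=1-K(t),\qquad K(-t)=\overline{K(t)},
\end{equation}
where the bar always denotes complex conjugation.

A \emph{dyadic interval of level $n$} is an interval
$I=[j2^{-n},(j+1)2^{-n}]\subset[0,1]$. To it corresponds a similitude
$f_I=f_{a_1}^{\tau_1}\circ\cdots\circ f_{a_n}^{\tau_n}$, $a_k\in\{1,2\}$, with
\[
\gamma_t(I)=f_I\big(K(\tau_{n+1},\tau_{n+2},\ldots)\big).
\]
The point $f_I(0)$ is the image of the endpoint of $I$ with even numerator,
and $f_I(1)$ is the image of the endpoint with odd numerator.

\begin{lemma}\label{hinge}
Let $I,I'$ be adjacent dyadic intervals of level $n$ whose common endpoint
is $p=(2j+1)2^{-k}$. Then $f_{I'}=\rho\circ f_I$, where $\rho$ is a rotation
about $\gamma_t(p)$ by plus or minus the unfolding angle of the $k$-th fold.
\end{lemma}

\noindent{\it Proof.}
We have $f_2^{\tau}=\psi\circ f_1^{\tau}$, where
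$\psi(z)=\alpha-(\overline\alpha/\alpha)(z-\alpha)$ and $\alpha=\alpha(\tau)$.
This settles the case $n=k$. The halves of $I$ and $I'$ which contain $p$
correspond to $f_I\circ f_a^{\tau_{n+1}}$ and $f_{I'}\circ f_a^{\tau_{n+1}}$
with the same letter $a$. Hence the statement passes from $n$ to $n+1$. \qed

\begin{remark}\label{strip}
A fold with $\tau>0$ replaces each edge by two edges lying on its left,
the edge being directed from its even vertex to its odd vertex.
The new turns therefore alternate, beginning with a right turn, and the old
turns do not change. Hence the first $2^n$ edges of $P(\varepsilon,\theta)$
are directly similar to $\gamma_t$, where
\[
\tau_k=-\varepsilon_{n-k}\tan\frac{\pi-\theta}{2}\quad(k\le n),
\qquad \tau_k=0\quad(k>n).
\]
\end{remark}

\section{Proof of Proposition \ref{key}}\label{proofkey}

Let $s\ne\tilde s$. Choose nested sequences of dyadic intervals
$I_n\ni s$ and $\tilde I_n\ni\tilde s$ of level $n$, and let $n$ be the
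first level at which they are disjoint. Then $I_{n-1}$ and $\tilde I_{n-1}$
are distinct and adjacent.

We apply a similitude which sends the image of their common endpoint to $0$.
By Lemma \ref{hinge} and the identity $K(t^{*})=1-K(t)$, the images of the
two intervals become $K(\tau,q)$ and $-aK(\tau,q)$ for some
$(\tau,q)\in(-T,T)^{\bf N}$, where $|a|=1$ and $|\arg a|<2\xi$.
Put $\alpha=\alpha(\tau)$ and $b=\overline\alpha/\alpha$. Then
$|\arg b|<2\xi$ and $1-\overline\alpha K(q)=\alpha(1+bK(q^{*}))$.
After division by $\alpha$, the images of the four halves of $I_{n-1}$ and
$\tilde I_{n-1}$ are, in their order along the curve,
\[
-a(1+bK(q^{*})),\qquad -aK(q),\qquad K(q),\qquad 1+bK(q^{*}).
\]
The second and the fourth are disjoint by (i). The first and the third are
disjoint by (i) with $\overline a$ in place of $a$. The first and the fourth
are disjoint by (ii). Since $I_n$ and $\tilde I_n$ are non-adjacent halves,
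$\gamma_t(s)\ne\gamma_t(\tilde s)$. \qed

\section{A convex cell for all folding sequences}\label{cell}

In Sections \ref{cell}--\ref{proof1}, we fix
\[
y=1+\sqrt[3]{3}=2.44224\ldots,\qquad x=\sqrt y=1.56276\ldots,\qquad
r=1/x=0.63988\ldots,
\]
and define $\xi$ by $2\cos\xi=x$. Then $\theta_0=\pi-2\xi$.
Put $T=\tan\xi$, $\mathcal T=[-T,T]^{\bf N}$ and $c_k=\cos k\xi$.
Note that $\alpha(\pm T)=re^{\pm i\xi}$. In numerical estimates we use $r<0.64$.

Define $G_k=G_{-k}$ by the following table, in which $c_k$ is rounded and
the last row is used in the proof below.
{\footnotesize
\[
\begin{array}{c|ccccccccc}
k&0&1&2&3&4&5&6&7&8\\\hline
c_k&1&.78138&.22112&-.43582&-.90221&-.97413&-.62013&.00501&.62796\\
G_k&.758&.793&.738&.762&.800&.804&.804&.768&.889\\
G_k'&.7576&.7924&.7378&.7611&.7995&.8033&.8033&.7675&
\end{array}
\]}

\begin{defn}
$Q$ is the set of $z\in{\bf C}$ such that $|z-\frac12|\le0.889$ and
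\[
\big|\Re\big((z-\tfrac12)e^{-ik\xi}\big)\big|\le G_k\qquad(|k|\le8).
\]
\end{defn}

The inequalities with $|k|=8$ follow from the first condition.
Describing a convex hull by a recursion for its support function is standard;
see \cite{SW} and, for the Dragon curve, \cite{Wen}.

\begin{lemma}\label{Q}
$K(t)\subset Q$ for all $t\in\mathcal T$.
\end{lemma}

\noindent{\it Proof.}
Since $Q$ is compact and non-empty, it suffices to prove
$f_a^{\tau}(Q)\subset Q$ for $a=1,2$ and $|\tau|\le T$.
The set $Q$ is convex and $f_a^{\tau}(z)$ is affine in $\tau$, so we may
assume $\tau=\pm T$. Then
\[
f_a^{\tau}(z)-\tfrac12=\pm\big(re^{i\sigma\xi}(z-\tfrac12)
-\tfrac r2e^{-i\sigma\xi}\big)
\]
for some $\sigma=\pm1$. For $z\in Q$, its modulus is at most
$0.64(0.889+0.5)<0.889$. For $0\le k\le7$, its components in the directions
$\pm k\xi$ have absolute value at most
\[
0.64\max_{\sigma=\pm1}\big(G_{k-\sigma}+\tfrac12|c_{k+\sigma}|\big)
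\le G_k'<G_k. \qed
\]

\section{Two copies with the same folds}\label{joint}

For $t\in\mathcal T$ and an integer $k$, put
\[
u_k(t)=\max_{z\in K(t)}\Re(ze^{-ik\xi}),\qquad
v_k(t)=\max_{z\in K(t)}\Re(-ze^{-ik\xi}).
\]
We omit the argument $t$, and write $u_k',v_k'$ for the values at $t'$.
Lemma \ref{Q} gives $u_k\le G_k+c_k/2$ and $v_k\le G_k-c_k/2$.
Hence we have the following upper bounds.
\begin{equation}\label{tableA}
\begin{array}{c|cccccc}
|k|&0&1&2&3&4&5\\\hline
ru_k&.806&.758&.544&.349&.224&.203\\
rv_k&.166&.258&.402&.628&.802&.827
\end{array}
\end{equation}

The aim of this section is to bound sums of two such functions evaluated at
the same $t$. We use three facts.

First, $u_k(-t)=u_{-k}(t)$ and $v_k(-t)=v_{-k}(t)$. So an inequality valid
for all $t\in\mathcal T$ remains valid when all indices are negated.

Second, $u_k$ and $v_k$ are convex functions of $\tau_1$ for fixed $t'$.
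So, to bound a positive combination of them, we may assume $\tau_1=\sigma T$
with $\sigma=\pm1$.

Third, for $\tau_1=\sigma T$, \eqref{basic} gives
\begin{equation}\label{rec}
u_k=\max(ru'_{k-\sigma},\ c_k+rv'_{k+\sigma}),\qquad
v_k=\max(rv'_{k-\sigma},\ -c_k+ru'_{k+\sigma}).
\end{equation}
We call the two entries of each maximum the \emph{first} and the
\emph{second term}. By \eqref{tableA}, they have the following upper bounds
for $\sigma=1$. For $\sigma=-1$, the bounds for $u_k$ and $v_k$ are read
from the column $-k$.
{\small
\begin{equation}\label{tableB}
\begin{array}{l|ccccccccc}
k&-4&-3&-2&-1&0&1&2&3&4\\\hline
u_k\text{, 1st}&.203&.224&.349&.544&.758&.806&.758&.544&.349\\
u_k\text{, 2nd}&-.274&-.033&.480&.948&1.258&1.184&.850&.367&-.075\\\hline
v_k\text{, 1st}&.827&.802&.628&.402&.258&.166&.258&.402&.628\\
v_k\text{, 2nd}&1.252&.980&.537&.025&-.242&-.237&.128&.660&1.106
\end{array}
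\end{equation}}

\begin{lemma}\label{crude}
For all $t\in\mathcal T$, we have the following.

{\rm (i)} $u_1+u_{-1}\le2.132$, \ $v_2+v_{-2}\le0.886$, \ $u_4+u_{-2}\le1.053$,

\quad\ $v_3+2rv_{-2}\le1.464$, \ $2rv_3+v_{-2}\le1.513$.

{\rm (ii)} $v_3+v_{-3}\le1.546$.

{\rm (iii)} $2ru_2+v_{-1}\le1.373$.

{\rm (iv)} $2rv_3+u_0\le2.437<y$.
\end{lemma}

\noindent{\it Proof.}
(i) These are read from \eqref{tableB} for $\sigma=1$ and for $\sigma=-1$.

(ii) By symmetry we may assume $\sigma=1$. The two second terms add up to
\[
-2c_3+r(u_4'+u_{-2}')\le0.872+0.64\cdot1.053<1.546.
\]
The other choices of terms give at most $\max(0.402+0.980,\,0.660+0.802)$.

(iii) For $\sigma=-1$, the sum is at most $1.28\cdot0.480+0.166$.
Let $\sigma=1$. With the first term of $u_2$, the sum is at most
$1.28\cdot0.758+0.402<1.373$. With the second term of $v_{-1}$, it is at most
$1.28\cdot0.850+0.025$. The remaining choice gives
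\[
2rc_2+r(2rv_3'+v_{-2}')\le0.284+0.64\cdot1.513<1.26.
\]

(iv) For $\sigma=1$, the sum is at most $1.28\cdot0.660+1.258$.
Let $\sigma=-1$. The two second terms give
\[
1-2rc_3+r(2ru_2'+v_{-1}')\le1+1.28\cdot0.436+0.64\cdot1.373<2.437.
\]
The other choices give at most
$\max(1.28\cdot0.802+1.258,\,1.28\cdot0.980+0.758)$. \qed
\medskip

The next lemma determines the constant $\theta_0$. Put
\[
J=\frac{r(c_1-c_3)}{1-r^2}=\frac{y(4-y)}{2(y-1)}=1.3189\ldots.
\]
We have $1-c_4=y(4-y)/2$, and the equation $(y-1)^3=3$ is equivalent to
\begin{equation}\label{critical}
1-c_4+r^2J=y.
\end{equation}

\begin{lemma}\label{exact}
For all $t\in\mathcal T$, we have
{\rm (i)} $u_2+v_{-2}\le J$, {\rm (ii)} $u_3+v_{-1}\le rJ$, and
{\rm (iii)} $v_4+u_0\le y$.
\end{lemma}

\noindent{\it Proof.}
(i) Let $S$ and $S'$ be the suprema over $\mathcal T$ of $u_2+v_{-2}$ and
$u_1+v_{-3}$, respectively. They are finite.

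Consider $u_2+v_{-2}$. For $\sigma=-1$, it is at most $0.480+0.258$.
For $\sigma=1$, the four choices of terms give
\begin{gather*}
r(u_1'+v_{-3}')\le rS',\qquad r(v_3'+u_{-1}')\le rS',\\
ru_1'-c_2+ru_{-1}'\le0.758+0.537,\qquad
c_2+r(v_3'+v_{-3}')\le0.222+0.64\cdot1.546.
\end{gather*}
Hence $S\le\max(rS',1.295)$.

Consider $u_1+v_{-3}$. For $\sigma=-1$, it is at most $0.948+0.660$.
For $\sigma=1$, the two second terms give
$c_1-c_3+r(v_2'+u_{-2}')\le c_1-c_3+rS$, and the other choices give at most
$\max(0.806+0.980,\,1.184+0.802)$.
Hence $S'\le\max(c_1-c_3+rS,\,1.986)$.

Since $1.986r<1.295$, either $S\le1.295$ or $S\le r(c_1-c_3)+r^2S$.
In both cases $S\le J$.

(ii) Note that $rJ>0.84$. For $\sigma=-1$, the sum is at most $0.224+0.166$.
For $\sigma=1$, the two first terms give $r(u_2'+v_{-2}')\le rJ$, and the
other choices give at most $\max(0.367+0.402,\,0.544+0.025)$.

(iii) For $\sigma=1$, the sum is at most $1.106+1.258<y$.
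For $\sigma=-1$, the two second terms give
$1-c_4+r(u_3'+v_{-1}')\le y$ by (ii) and \eqref{critical}.
The other choices give at most $\max(0.827+1.258,\,1.252+0.758)$. \qed

\section{Completion of proof of Theorem \ref{th1}}\label{proof1}

\begin{lemma}\label{condii}
The condition {\rm (ii)} of Proposition \ref{key} is satisfied.
\end{lemma}

\noindent{\it Proof.}
By Lemma \ref{Q}, $1+bK(t)$ lies in the disc with center $1+b/2$ and radius
$0.889$. We have $|1+b/2|^2\ge5/4+c_2>1.212^2$ and
\[
0.889/1.212<0.74<\cos\xi=\sin(\theta_0/2).
\]
Hence the disc avoids $0$ and lies in a sector with vertex $0$ and opening
less than $\theta_0$. Multiplication by $-a$ is a rotation by an angle in
$[\theta_0,2\pi-\theta_0]$, so it moves the disc off itself. \qed

\begin{lemma}\label{condi}
The condition {\rm (i)} of Proposition \ref{key} is satisfied.
\end{lemma}

\noindent{\it Proof.}
Let $t=(\tau,t')$, $\alpha=\alpha(\tau)$ and $K'=K(t')$.
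In this proof, $u_k$ and $v_k$ are evaluated at $t'$.
We have $-aK(t)=L_1\cup L_2$ and $1+bK(t^{*})=R_1\cup R_2$, where
\begin{align*}
L_1&=-a\alpha K',& L_2&=-a(1-\overline\alpha K'),\\
R_1&=1+b\overline\alpha K',& R_2&=1+b(1-\alpha K').
\end{align*}
By complex conjugation, we may assume $\arg a\le0$. We call the
configuration \emph{U-shaped} if $\arg b\ge0$, and \emph{Z-shaped} otherwise.

Put $m_0=m_{\pm2}=1$ and $m_{\pm1}=1/\cos\xi=2r$. The arc
$\{e^{i\varphi}:0\le\varphi\le2\xi\}$ lies in the triangle with vertices
$m_je^{ij\xi}$, $j=0,1,2$.
Fix $z,w\in K'$, and let $d$ be the point of $L_p$ given by $z$ minus the
point of $R_q$ given by $w$. Then $d$ is real-affine in each of $a$, $b$ and
$\tau$ separately. So a linear inequality for $d$ needs to be checked only at
\[
a=m_je^{-ij\xi},\qquad b=m_le^{il\xi},\qquad \tau=\sigma T,
\]
where $\sigma=\pm1$, $j\in\{0,1,2\}$, and $l\in\{0,1,2\}$ in the U-shaped
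case, $l\in\{0,-1,-2\}$ in the Z-shaped case.

At these parameters, the maxima of $\Re$ on $L_1,L_2$ and those of $1-\Re$
on $R_1,R_2$ are
\begin{align*}
\lambda_1&=m_jrv_{j-\sigma},&\lambda_2&=m_j(ru_{j+\sigma}-c_j),\\
\mu_1&=m_lrv_{\sigma-l},&\mu_2&=m_l(ru_{-l-\sigma}-c_l).
\end{align*}
If $\lambda_p+\mu_q<1$, then $\Re d<0$. By \eqref{tableA},
$\lambda_1,\lambda_2\le0.258$ for $\sigma=1$. For $\sigma=-1$, we have the
upper bounds
\[
\begin{array}{c|ccc}
j&0&1&2\\\hline
\lambda_1&.258&.515&.628\\
\lambda_2&-.242&.032&.537
\end{array}
\]
The number $\mu_p$ obeys the bound for $\lambda_p$ with $j=|l|$, with the
same $\sigma$ in the U-shaped case and with the opposite $\sigma$ in the
Z-shaped case.
\medskip

\noindent{\bf The Z-shaped case :}
We have $\lambda_p+\mu_q\le0.258+0.628<1$ for all $p$ and $q$.
\medskip

\noindent{\bf The U-shaped case, $(L_1,R_1)$ and $(L_2,R_2)$ :}
The same bound holds if $\sigma=1$, $j=0$ or $l=0$.
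Let $\sigma=-1$ and $j,l\in\{1,2\}$. Then
\[
\lambda_1+\mu_1=r(m_jv_{j+1}+m_lv_{-l-1}).
\]
By Lemma \ref{crude} (i) (ii), this is at most $1.546r$ if $j=l=2$,
at most $1.464r$ if $j\ne l$, and at most $2r\cdot0.886r$ if $j=l=1$.
All of these are less than $1$.
Next, $\lambda_2+\mu_2\le0.032+0.537$ unless $j=l=2$. For $j=l=2$,
\[
\lambda_2+\mu_2=r(u_1+u_{-1})-2c_2\le0.64\cdot2.132-0.442<1.
\]

\noindent{\bf The U-shaped case, $(L_1,R_2)$ :}
Here we use a tilted line. We have
\[
\Re(de^{-i\xi})\le\Phi:=m_jrv_{j+1-\sigma}+m_l(ru_{1-l-\sigma}-c_{l-1})-c_1.
\]
By \eqref{tableA}, the first two summands of $\Phi$ have the following upper
bounds.
\[
\begin{array}{c|ccc|ccc}
&j=0&j=1&j=2&l=0&l=1&l=2\\\hline
\sigma=1&.166&.331&.402&.025&-.3&-.237\\
\sigma=-1&.402&.804&.802&-.237&-.3&.025
\end{array}
\]
Since $c_1>0.781$, we have $\Phi<0$ unless $\sigma=-1$, $l=2$ and $j\ge1$.
In that case, $2c_1=ry$ gives
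\[
\Phi=r(m_jv_{j+2}+u_0-y)\le0,
\]
by Lemma \ref{crude} (iv) for $j=1$ and Lemma \ref{exact} (iii) for $j=2$.
Thus, for all admissible $a$ and $b$, the number $\Re(de^{-i\xi})$ is negative
at $\tau=T$ and non-positive at $\tau=-T$. It is affine in $\tau$, so it is
negative for $|\tau|<T$.
\medskip

\noindent{\bf The U-shaped case, $(L_2,R_1)$ :}
The reflection $z\mapsto1-\overline z$ maps $L_2$ and $R_1$ to the sets
$R_2$ and $L_1$ of the U-shaped configuration with parameters
$(\overline b,\overline a,\tau,-t')$. So the previous case applies. \qed
\medskip

The unfolding angle of the $k$-th fold is greater than $\theta_0$ if and only
if $|\tau_k|<T$. Hence Lemmas \ref{condii}, \ref{condi} and
Proposition \ref{key} give the first statement of Theorem \ref{th1}.
The second follows by Remark \ref{strip}.

\section{Loops and triangles}\label{constant}

From now on, all folds have the same angle $\theta$ with
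$90^{\circ}<\theta<180^{\circ}$. Put
\[
\eta=(\pi-\theta)/2,\qquad X=2\cos\eta,\qquad
\beta=\alpha(\tan\eta)=e^{i\eta}/X.
\]
Then $2<X^2<4$. In sequences and in superscripts we write $\pm1$, or just
$\pm$, for $\pm\tan\eta$.

Let $P_k$ be the broken line through the vertices of $P(\varepsilon,\theta)$
whose numbers are divisible by $2^k$. It is similar to
$P((\varepsilon_k,\varepsilon_{k+1},\ldots),\theta)$, and we number its vertices
accordingly. Let $V$ be an odd vertex of $P_k$, and let $E$ be an adjacent
vertex. By Remark \ref{strip} and \eqref{basic}, the part of
$P(\varepsilon,\theta)$ between $V$ and $E$ is
\begin{equation}\label{arm}
V+(E-V)K(s),\qquad
s=(\varepsilon_{k-1},-\varepsilon_{k-2},\ldots,-\varepsilon_0,0,0,\ldots).
\end{equation}

\begin{lemma}\label{loop}
For each $k$, there is an odd number $p$ such that $P_k$ turns in the same
direction at the vertices $p+1$, $p+2$, $p+3$. Suppose that these are left
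turns, and choose coordinates in which the vertices $p$ and $p+1$ are $0$
and $1$. Then the vertex $p+4$ is
\[
V=X(X^2-2)e^{3i\eta},
\]
and the parts of $P(\varepsilon,\theta)$ over the edges $(p,p+1)$,
$(p+3,p+4)$, $(p+4,p+5)$ are
\[
K(s),\qquad V-e^{6i\eta}K(s),\qquad V+e^{4i\eta}K(s),
\]
respectively, where $s$ is as in \eqref{arm}.
\end{lemma}

\noindent{\it Proof.}
If $\varepsilon_{k+1}=-\varepsilon_k$, the turns at the vertices $2,3$ have
the sign $-\varepsilon_k$ and those at $5,6$ have the sign $\varepsilon_k$.
The turn at $4$ agrees with one of these pairs, so $p=1$ or $p=3$ works.
If $\varepsilon_{k+1}=\varepsilon_k$, the same holds for the pairs $6,7$ and
$9,10$ and the vertex $8$.

The four edges after the vertex $p$ are the vectors
$1,e^{2i\eta},e^{4i\eta},e^{6i\eta}$, whose sum is
$e^{3i\eta}(2\cos3\eta+2\cos\eta)=V$.
The turns at odd vertices alternate, so the turn at $p+4$ is a right turn and
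the next edge is $e^{4i\eta}$. Now apply \eqref{arm}. \qed
\medskip

The next lemma is the classical triangle argument for Koch--Ces\`aro curves.
Put $\omega=\beta/(1-|\beta|^2)$, and let $\Delta$ be the triangle with
vertices $0,1,\omega$.

\begin{lemma}\label{triangle}
Let $t_n$ consist of $n$ alternating signs $+,-,+,\ldots$ followed by zeros.
Then $\gamma_{t_n}$ is injective and $K(t_n)\subset\Delta$.
\end{lemma}

\noindent{\it Proof.}
We have $1-\overline\beta\,\overline\omega=\omega$, because
$\beta+\overline\beta^{\,2}=1-|\beta|^2$.
Hence $1-\overline\beta\,\overline\Delta$ is the triangle with vertices
$1,\beta,\omega$. The triangle $\beta\overline\Delta$ has the vertices $0$,
$\beta$ and $|\beta|^2/(1-|\beta|^2)$, and the last one lies in $(0,1)$ since
$|\beta|^2<1/2$. As $\beta$ lies on the side $[0,\omega]$, both triangles are
contained in $\Delta$, and they meet only at $\beta$.

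Now $K(t_0)=[0,1]$, and
$K(t_n)=\beta\overline{K(t_{n-1})}\cup(1-\overline\beta\,\overline{K(t_{n-1})})$,
where $\beta$ is an endpoint of both parts. The lemma follows by induction. \qed

\section{Proof of Theorem \ref{th2}}\label{proof2}

Let $m$ be a large integer, to be fixed below, and put
\[
w=(+,-)^{m}\,(+,-,-)^{4}\,(+,+,-,+).
\]
Suppose that $\varepsilon$ contains $w$, and choose $k$ so that
$(\varepsilon_k,\varepsilon_{k+1},\varepsilon_{k+2})=(+,-,+)$ are the last
three letters of this block. Then $P_k$ turns left at the vertices $4,5,6$,
and the sequence in \eqref{arm} is
\[
s=(+,+)\,(+,-,+)^{3}\,(+,-)\,q,
\]
where $q$ begins with $(+,-)^m$.
By Lemma \ref{loop}, it suffices to show that $K(s)$ meets $\rho(K(s))$,
where $\rho(z)=V+e^{4i\eta}z$. This is the rotation by $4\eta$ about
\[
c=V/(1-e^{4i\eta})=iXe^{i\eta}\cot2\eta.
\]

Put $g=f_2^{+}\circ f_2^{-}\circ f_1^{+}$ and
$h=f_1^{+}\circ f_1^{+}\circ g\circ g\circ g$. Then
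$g^{-1}(z)=X^2(z/\beta-1)$, and $h^{-1}(K(s))$ contains both
\[
f_2^{+}f_2^{-}(K(q))=\beta+|\beta|^2K(q)\quad\text{and}\quad
f_1^{+}f_2^{-}(K(q))=\beta-\beta^2K(q).
\]
The map $\tilde\rho=h^{-1}\circ\rho\circ h$ is the rotation by $4\eta$ about
$h^{-1}(c)$. Thus it suffices to show that $A(K(q))$ meets $B(K(q))$, where
\[
A(z)=\beta+|\beta|^2z,\qquad B(z)=\tilde\rho(\beta-\beta^2z).
\]

Let $\theta=102^{\circ}$. Then $\eta=39^{\circ}$, $X^2\approx2.41582338$ and
$1/\beta\approx1.20791169-0.97814760i$. The point $c/\beta^2$ and its three
successive images under $g^{-1}$ are, to six decimals,
\begin{gather*}
0.502278+0.620262i,\qquad 0.515572+0.623087i,\\
0.561044+0.599918i,\qquad 0.638987+0.424857i.
\end{gather*}
The last one is $h^{-1}(c)$. With errors less than $10^{-3}$, we obtain
\[
\begin{array}{c|ccc}
z&0&1&\omega\\\hline
A(z)&0.500+0.405i&0.914+0.405i&0.853+0.691i\\
B(z)&0.774+0.387i&1.017+0.721i&0.750+0.840i
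\end{array}
\]
From this table we read the following.
\begin{itemize}
\item The segments $A([0,1])$ and $B([0,1])$ cross transversally at an
interior point of both, whose real part is about $0.79$.
\item $B(0)$ lies below the triangle $A(\Delta)$, and $B(1)$ lies to its right.
\item $A(0)$ lies to the left of the triangle $B(\Delta)$, and the line through
$B(0)$ and $B(1)$ separates $A(1)$ from $B(\omega)$.
\end{itemize}
Let $\Delta_\delta$ be the closed $\delta$-neighborhood of $\Delta$.
By continuity, there are $\delta>0$ and a compact neighborhood of $102^{\circ}$
on which the two segments cross transversally at interior points and
\begin{equation}\label{ends}
A(0),A(1)\notin B(\Delta_\delta),\qquad B(0),B(1)\notin A(\Delta_\delta).
\end{equation}
By Lemma \ref{triangle}, $K(q)$ lies within distance $O(2^{-m})$ of $\Delta$,
uniformly in $\theta$ and in the later terms of $q$. We fix $m$ so that
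$K(q)\subset\Delta_\delta$.

For $0\le\kappa\le1$, the path
$\Gamma_\kappa(\zeta)=(1-\kappa)\zeta+\kappa\gamma_q(\zeta)$, $0\le\zeta\le1$,
runs from $0$ to $1$ in the convex set $\Delta_\delta$. By \eqref{ends}, the map
\[
F_\kappa(\zeta_1,\zeta_2)=A(\Gamma_\kappa(\zeta_1))-B(\Gamma_\kappa(\zeta_2))
\]
has no zero on the boundary of $[0,1]^2$. The winding number of $F_0$ along
this boundary is $\pm1$, because the segments cross. Hence so is that of
$F_1$, and $F_1$ has a zero. Thus $P(\varepsilon,\theta)$ is self-intersective.

Almost every sequence contains $w$, and $\theta_c\le\theta_0$ by
Theorem \ref{th1}. This completes the proof of Theorem \ref{th2}.

\section{Proof of Theorem \ref{th3}}\label{proof3}

Suppose that $\varepsilon$ alternates. For $90^{\circ}<\theta<180^{\circ}$, the
first $2^n$ edges of $P(\varepsilon,\theta)$ are similar to $\gamma_{t_n}$ or
to its mirror image. So $P(\varepsilon,\theta)$ has no self-intersection by
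Lemma \ref{triangle}. For $\theta=180^{\circ}$, it is a half-line.

Suppose that $\varepsilon$ does not alternate. Then it contains two equal
consecutive terms. The run of equal terms containing them either ends or
continues forever. Hence, for some $j$, one of the following holds.

(a) $\varepsilon_j=\varepsilon_{j+1}\ne\varepsilon_{j+2}$.

(b) $\varepsilon_j=\varepsilon_{j+1}=\cdots=\varepsilon_{j+4}$.

\noindent Put $n=3$ in the case (a), $n=5$ in the case (b), and $k=j+n$.
In both cases,
\[
N:=\varepsilon_{k-1}-\varepsilon_{k-2}-\cdots-\varepsilon_{k-n}=\pm3.
\]
Replacing $\varepsilon$ by $-\varepsilon$ reflects the curve, so we may assume
that the three turns in Lemma \ref{loop} are left turns.
The broken line $K(s)$ has the vertex
\[
\gamma_s(2^{-n})=X^{-n}e^{iN\eta}.
\]
Choose $\theta$ so that $X^{-n}=X(X^2-2)$. Then $V=X^{-n}e^{3i\eta}$.
If $N=3$, the above vertex of $K(s)$ coincides with $V$.
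If $N=-3$, the corresponding vertex of $V-e^{6i\eta}K(s)$ is
$V-X^{-n}e^{3i\eta}=0$. In both cases, two vertices of
$P(\varepsilon,\theta)$ with distinct numbers coincide.

In terms of $Y=X^2=2-2\cos\theta$, the chosen equation is $Y^2(Y-2)=1$ for
$n=3$ and $Y^3(Y-2)=1$ for $n=5$. Each has exactly one root greater than $2$,
namely $Y\approx2.205569$ and $Y\approx2.106919$. These give $\theta_1$ and
$\theta_2$. This completes the proof of Theorem \ref{th3}.

\section{Future Problems}

We close with three questions.
\begin{enumerate}
\item[(i)] What is the exact value of $\sup_\varepsilon\theta_c(\varepsilon)$?
Does it increase if the angle may vary from fold to fold?
By Theorems \ref{th1} and \ref{th2}, both thresholds lie in
$(102^{\circ},\theta_0]$.
\item[(ii)] Is $\theta_c(\varepsilon)$ equal to this supremum for almost every
$\varepsilon$?
\item[(iii)] What is the least value of $\theta_c$ on the non-alternating
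sequences? By Theorem \ref{th3}, their infimum is at least $\theta_2$.
\end{enumerate}

\begin{thebibliography}{10}
\bibitem{AKW} S.~Akiyama, Y.~Kamiya and F.~Wen,
{\it Non-self-intersective dragon curves}, arXiv:2401.07002.
\bibitem{Alb} R.~Albers, {\it Papierfalten}, Ph.D. thesis,
Universit\"at Bremen, 2006.
\bibitem{AGG} R.~Albers, Z.~Guo and H.~Guo,
{\it Avoiding intersections of dragon curves}, arXiv:2601.00727.
\bibitem{AFS} J.-P.~Allouche, M.~Mend\`es France and G.~Skordev,
{\it Non-intersectivity of paperfolding dragon curves and of curves generated
by automatic sequences}, Integers {\bf 18A} (2018), Paper A2.
\bibitem{DK} C.~Davis and D.~E.~Knuth,
{\it Number representations and dragon curves I, II},
J. Recreational Math. {\bf 3} (1970), 66--81, 133--149.
\bibitem{Kam} Y.~Kamiya,
{\it On dragon curves which have two corners just meeting}, as cited in \cite{Wen}.
\bibitem{Oger} F.~Oger,
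{\it Paperfolding sequences, paperfolding curves and local isomorphism},
arXiv:0806.1210.
\bibitem{SW} R.~S.~Strichartz and Y.~Wang, {\it Geometry of self-affine tiles I},
Indiana Univ. Math. J. {\bf 48} (1999), 1--23.
\bibitem{Tab} S.~Tabachnikov, {\it Dragon curves revisited},
Math. Intelligencer {\bf 36} (2014), no.~1, 13--17.
\bibitem{Wen} F.~Wen, {\it Convex hulls of dragon curves}, arXiv:2208.12434.
\end{thebibliography}

\end{document}
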